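\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\reals}{\mathbb{R}}

\title{ROI-Optimal Equilibria without Smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Babaioff, Cole, Hartline, Immorlica and Lucier considered buyers with a convex cost of money who bid in a mechanism that is truthful for quasi-linear buyers. Their main theorem says that, if ties are broken suitably, there is a pure Nash equilibrium in which each buyer divides her valuation by her marginal cost of money. We give a short proof of this theorem in its full generality. The proof applies Kakutani's theorem once, to multipliers and payments in the original mechanism, and needs no perturbed game. It also shows that the tie-breaking rule can be taken to be truthful, and it yields the accompanying best-response theorem as a special case.
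\end{abstract}

\section{Introduction}

A truthful mechanism makes bidding easy for a buyer to whom every dollar costs the same. A buyer with a budget, or with other good uses for her money, is in a different position. Each dollar costs her at least as much as the previous one, so how much she should shade her bid depends on how much she will spend, and this depends on how the other buyers shade theirs.

\citet{BCHIL} showed that these demands can always be reconciled. In any mechanism that is truthful for quasi-linear buyers, and for any convex costs of money, some way of breaking ties admits a pure Nash equilibrium that is \emph{ROI-optimal}: each buyer reports her valuation divided by her marginal cost of money at the payment she makes.\footnote{ROI stands for return on investment. The result is their Theorem~3.4, stated formally as Theorem~B.3. The best-response result is Theorem~3.1, stated formally as Theorem~B.1. Numbers refer to the arXiv version. Their welfare and revenue bounds for second-price auctions are separate results, which we do not revisit.} Hard budgets, kinks in the cost of money and discontinuous mechanisms are all allowed, and a buyer may deviate to any report at all.

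The original proof has several stages. It characterizes best responses through a concave frontier of value against spend, with a limiting argument for the linear pieces of the frontier. It then perturbs the game in three ways, by softening budgets, selling each buyer an extra good at a random reserve, and adding noise to values. The perturbed game is shown to be continuous and quasi-concave, so the theorem of Debreu, Glicksberg and Fan gives it an equilibrium. Finally the perturbations are sent to zero, and the one-sided derivatives of the costs are followed through the limit.

This paper gives a proof that needs none of these stages. The starting point is that ROI-optimality relates just two numbers for each buyer, her multiplier and her payment. Given a payment, the cost of money allows an interval of multipliers. Given the multipliers, the mechanism allows a convex set of payment vectors, according to how ties are broken. Both correspondences have closed graphs, whatever the budgets, kinks and discontinuities may be. Kakutani's theorem therefore provides multipliers and payments that fit each other. Utilities appear only afterwards, when one line of inequalities rules out every deviation.

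Ties need care at one further point. The fixed point says how they are to be broken at the equilibrium bids, but the Nash condition also involves the outcomes of deviations. We handle all bid profiles together. A way of approaching the equilibrium bids is a sequence of rescalings that tends to the identity. Applying the same rescalings to every profile gives, in the limit, a tie-breaking rule that is itself truthful. This slightly strengthens the theorem. It also supplies a step that the original argument leaves out, as explained in Appendix~\ref{sec:arbitrary}.

\subsection{Related Work}

Our model and theorem statements come from \citet{BCHIL}, and theirs is the only earlier proof of the general theorem that we know of. We reuse two of their observations: a buyer with a constant marginal cost of money acts like a quasi-linear buyer with a scaled valuation, and rescaling bids is compatible with truthfulness. The first is a form of the Lagrangian argument for uniform bidding \citep[see, e.g.,][]{BBW,ABM}. We prove what we need of both.

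Smoothing followed by a limit is a common route to existence results in this area. \citet{CKSS} use it for pacing equilibria of second-price auctions, \citet{LT} for ROI-constrained bidders, and \citet{DLPST} for sponsored shopping. \citet{AK} use it, together with the tie-breaking framework of \citet{BCHIL}, for abstract mechanisms whose payments satisfy a monotonicity condition.

Closest to our proof are the direct fixed-point arguments known for particular auctions. \citet{FHHH} give them for second-price auctions and \citet{HLN} for generalized second-price auctions. \citet[Lemma~6.2]{HLYW} apply Kakutani's theorem to ROI-constrained bidders in a VCG position auction, pairing a clipped update of the multipliers with a lottery over rankings. So the idea of placing the tie-breaking inside the fixed point is not new. These arguments use the explicit form of the auction, and they treat budget or ROI constraints rather than general convex costs. We pair the multipliers with the payment vector instead. This works for any mechanism and any convex cost, and it makes an update rule and its boundary cases unnecessary.

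The idea of convexifying a discontinuous rule and treating the tie-breaking as part of the solution goes back to \citet{SZ}. Their theorem gives mixed equilibria, and we do not use it. That incentive constraints survive pointwise limits is also standard; see \citet[Appendix~A.2]{ACKKS} for a recent use.

\section{Model}

\paragraph{Outcomes and Valuations}
There are $n$ buyers and a convex, compact, metrizable space $X$ of outcomes. Convex combinations are read as lotteries, so a valuation is a continuous affine function $X\to\reals_{\ge0}$. For instance, $X$ may consist of the fractional allocations of goods to additive buyers, or of the lotteries over any finite set of alternatives. The set $V$ of allowed valuations is closed under multiplication by non-negative scalars, and carries the norm $\|w\|=\max_{x\in X} w(x)$. Buyer $i$ has valuation $v_i\in V$. For $\gamma\in\reals_{\ge0}^n$ and $b\in V^n$ we write $\gamma\cdot b=(\gamma_1b_1,\dots,\gamma_nb_n)$.

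\paragraph{Cost of Money}
Buyer $i$ has a budget $B_i\in(0,\infty]$ and a cost $C_i(t)$ for an expected payment of $t\ge 0$. For $t\le B_i$ the cost is finite, continuous, convex and strictly increasing, with $C_i(0)=0$. For $t>B_i$ it is $\infty$. Units are chosen so that the right derivative $R_i^+$ of $C_i$ has $R_i^+(0)=1$. By convexity, $1\le R_i^+(t)<\infty$ for $0\le t<B_i$.

\paragraph{Mechanisms and Bids}
A mechanism $M$ maps each bid profile $b\in V^n$ to a pair $M(b)=(x(b),p(b))$, consisting of an outcome and a payment vector, with\footnote{\citet{BCHIL} use \eqref{eq:ir}, compactness and affine values without listing them as hypotheses. Their costs are defined only for non-negative payments, and their frontier starts at payment zero; a truthful mechanism that offers a free option satisfies the upper bound in \eqref{eq:ir}. Their proof of Theorem~B.1 averages values over convex combinations, and their proof of Theorem~B.3 extracts a convergent subsequence of outcomes.}
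\begin{equation}\label{eq:ir}
0\le p_i(b)\le b_i(x(b)).
\end{equation}
It is \emph{truthful} (for quasi-linear buyers) if, whenever $b$ and $b'$ differ only in the bid of buyer $i$,
\begin{equation}\label{eq:ic}
b_i(x(b))-p_i(b)\ \ge\ b_i(x(b'))-p_i(b').
\end{equation}
The actual utility of buyer $i$ is $v_i(x(b))-C_i(p_i(b))$. A bid is a \emph{best response} to the other bids if it maximizes this utility over all of $V$, and a profile of mutual best responses is a \emph{pure Nash equilibrium}.

\paragraph{Ties}
As in \citet{BCHIL}, a mechanism $M'$ is a \emph{tie-breaking rule for $M$} if, for every $b$, the pair $M'(b)$ is a convex combination of limits $\lim_k M(b^k)$ along sequences $b^k\to b$. Thus $M'$ agrees with $M$ wherever $M$ is continuous. Since \eqref{eq:ic} is affine in outcomes and payments, a convex combination of truthful tie-breaking rules for $M$ is again a truthful tie-breaking rule for $M$.

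\begin{example}\label{ex:posted}
A single buyer has value $1$ for a good that is posted at price $1/2$. She has $C_1(t)=t$ up to a budget of $1/4$. A bid of $1/2$ ties with the price. Scaling every bid by factors that increase to $1$ gives, in the limit, the truthful rule that rejects this bid. Factors that decrease to $1$ give the truthful rule that accepts it. Under the even mixture of the two rules, a bid of $1/2$ spends exactly the budget and is a best response.
\end{example}

\section{Best Responses and Existence of Equilibria}

We first check that ROI-optimal bids are best responses. We then find a profile in which all bids are ROI-optimal at once.

\subsection{Best Responses and ROI-Optimality}

\begin{definition}
Fix a mechanism and bids $b_{-i}$. A bid $\alpha_iv_i$ with $\alpha_i\in(0,1]$ is \emph{ROI-optimal} if $1/\alpha_i$ is a subderivative of $C_i$ at the payment $q_i=p_i(\alpha_iv_i,b_{-i})$. Explicitly, $q_i\le B_i$ and
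\begin{equation}\label{eq:roi}
t-q_i\ \le\ \alpha_i\bigl(C_i(t)-C_i(q_i)\bigr)\qquad\text{for all real } t \text{ with } 0\le t\le B_i.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:br}
In a truthful mechanism, every ROI-optimal bid is a best response.
\end{lemma}

\begin{proof}
Let the ROI-optimal bid $\alpha_iv_i$ give outcome $x$ and payment $q_i$, and let another bid give outcome $y$ and payment $t$. If $t>B_i$, the other bid has utility $-\infty$. Otherwise \eqref{eq:ic} and \eqref{eq:roi} give
\[
\alpha_i\bigl(v_i(y)-v_i(x)\bigr)\ \le\ t-q_i\ \le\ \alpha_i\bigl(C_i(t)-C_i(q_i)\bigr).
\]
Dividing by $\alpha_i$ shows that $v_i(y)-C_i(t)\le v_i(x)-C_i(q_i)$.
\end{proof}

\subsection{Existence of an Equilibrium}

The following is the main theorem of \citet{BCHIL}, with the added conclusion that the tie-breaking rule is truthful.

\begin{theorem}\label{thm:main}
Let $M$ be a truthful mechanism. For any valuations, budgets and costs of money, there are a truthful tie-breaking rule $M'$ for $M$ and multipliers $\alpha\in(0,1]^n$ such that $\alpha\cdot v$ is a pure Nash equilibrium of $M'$ in which every bid is ROI-optimal.
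\end{theorem}

We use three textbook facts. \emph{Tychonoff's theorem} says that a product of compact spaces is compact, so that every sequence in it has a cluster point. \emph{Carath\'eodory's theorem} says that a point in the convex hull of $S\subseteq\reals^n$ is a convex combination of $n+1$ points of $S$. \emph{Kakutani's theorem} \citep{Kakutani} says that if $Z\subseteq\reals^d$ is non-empty, compact and convex, and $F$ is a correspondence from $Z$ to $Z$ with a closed graph and non-empty convex values, then $z\in F(z)$ for some $z$.\footnote{The theorem of Debreu, Glicksberg and Fan, used in the original proof, is itself normally derived from Kakutani's. Appendix~\ref{sec:brouwer} shows that a fixed-point theorem cannot be avoided.}

The next lemma is the general form of the rescaling in Example~\ref{ex:posted}.

\begin{lemma}\label{lem:ties}
Let $M=(x,p)$ be truthful and let $b^*\in V^n$. Suppose that $\gamma^k\to(1,\dots,1)$ in $\reals^n_{\ge0}$ and $p(\gamma^k\cdot b^*)\to q$. Then some truthful tie-breaking rule for $M$ charges $q$ at $b^*$.
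\end{lemma}

\begin{proof}
Put $M^k(b)=M(\gamma^k\cdot b)$ and $\Gamma=\sup_{i,k}\gamma_i^k$. By \eqref{eq:ir}, $M^k(b)$ lies in the compact metrizable space $K_b=X\times\prod_i[0,\Gamma\|b_i\|]$. By Tychonoff's theorem, the sequence $(M^k)$ has a cluster point $M'$ in $\prod_{b\in V^n}K_b$. For any two profiles $b,b'$ the space $K_b\times K_{b'}$ is metrizable, so there is a subsequence along which both $M^k(b)\to M'(b)$ and $M^k(b')\to M'(b')$. As $\gamma^k\cdot b\to b$, it follows that $M'$ is a tie-breaking rule for $M$, and it charges $q$ at $b^*$.

If $b$ and $b'$ differ only in the bid of buyer $i$, then so do $\gamma^k\cdot b$ and $\gamma^k\cdot b'$. Hence
\[
\gamma_i^k\,b_i\bigl(x(\gamma^k\cdot b)\bigr)-p_i(\gamma^k\cdot b)\ \ge\ \gamma_i^k\,b_i\bigl(x(\gamma^k\cdot b')\bigr)-p_i(\gamma^k\cdot b').
\]
The limit of this inequality along the subsequence is \eqref{eq:ic} for $M'$.
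\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H=\max_i\|v_i\|$. We look for a pair $(\alpha,q)$ of multipliers and payments in the box $Z=[0,1]^n\times[0,H]^n$.

\medskip\noindent\emph{From payments to multipliers.}
For $q_i\le B_i$, let $A_i(q_i)$ be the set of all $\alpha_i\in[0,1]$ that satisfy \eqref{eq:roi}. For $q_i>B_i$, let $A_i(q_i)=\{0\}$. These sets are convex, since \eqref{eq:roi} is linear in $\alpha_i$. Setting $\alpha_i=0$ in \eqref{eq:roi} shows that
\begin{equation}\label{eq:zero}
0\in A_i(q_i)\iff q_i\ge B_i.
\end{equation}
If $q_i<B_i$ then $1/R_i^+(q_i)\in A_i(q_i)$, so none of the sets is empty. The graph of $A_i$ is the union of $\{q_i\le B_i\text{ and \eqref{eq:roi} holds}\}$ and $\{q_i\ge B_i\text{ and }\alpha_i=0\}$. It is closed because $C_i$ is continuous up to the budget.

\medskip\noindent\emph{From multipliers to payments.}
Let $G\subseteq Z$ be the closure of $\{(\beta,p(\beta\cdot v)):\beta\in[0,1]^n\}$, and let $P(\alpha)$ be the convex hull of the non-empty set $\{q:(\alpha,q)\in G\}$. By Carath\'eodory's theorem, $q\in P(\alpha)$ exactly when
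\begin{equation}\label{eq:mix}
q=\sum_{j=0}^n\lambda_jq^j\quad\text{for a probability vector $\lambda$ and points }(\alpha,q^0),\dots,(\alpha,q^n)\in G.
\end{equation}
Such tuples $(\alpha,\lambda,q^0,\dots,q^n)$ form a compact set. The graph of $P$ is a continuous image of this set, so it is closed. By \eqref{eq:ir}, the inequality $q_i\le H\alpha_i$ holds on $G$, and hence on the graph of $P$.

\medskip\noindent\emph{The fixed point.}
Apply Kakutani's theorem to $F(\alpha,q)=\prod_iA_i(q_i)\times P(\alpha)$. We obtain $(\alpha,q)$ with
\[
\alpha_i\in A_i(q_i)\ \text{ for all } i,\qquad q\in P(\alpha).
\]
If $\alpha_i$ were $0$, then \eqref{eq:zero} would give $0<B_i\le q_i\le H\alpha_i=0$. So $\alpha_i>0$. By the definition of $A_i$, it follows that $q_i\le B_i$ and that \eqref{eq:roi} holds.

Write $q$ as in \eqref{eq:mix}. For each $j$ there is a sequence $\beta^k\to\alpha$ with $p(\beta^k\cdot v)\to q^j$. Lemma~\ref{lem:ties}, with $b^*=\alpha\cdot v$ and $\gamma_i^k=\beta_i^k/\alpha_i$, gives a truthful tie-breaking rule $M_j$ that charges $q^j$ at $\alpha\cdot v$. Then $M'=\sum_j\lambda_jM_j$ is a truthful tie-breaking rule that charges $q$ at $\alpha\cdot v$. Under $M'$ every bid in $\alpha\cdot v$ is therefore ROI-optimal, and so is a best response by Lemma~\ref{lem:br}.
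\end{proof}

The best-response theorem of \citet{BCHIL} is an ingredient of their existence proof. Here it is a consequence.

\begin{corollary}
Let $M$ be truthful, and fix a buyer $i$ and any bids $b_{-i}$. Under some truthful tie-breaking rule for $M$, buyer $i$ has an ROI-optimal bid $\alpha_iv_i$ against $b_{-i}$, and every ROI-optimal bid is a best response.
\end{corollary}

\begin{proof}
Give each buyer $j\ne i$ the valuation $b_j$, an infinite budget and the cost $C_j(t)=t$, and apply Theorem~\ref{thm:main}. For these buyers, \eqref{eq:roi} with $t>q_j$ forces $\alpha_j=1$. So they bid $b_{-i}$, against which $\alpha_iv_i$ is ROI-optimal. The last assertion is Lemma~\ref{lem:br}.
\end{proof}

\paragraph{Two notes on ties.}
If $\beta\mapsto p(\beta\cdot v)$ is continuous, then $P(\alpha)=\{p(\alpha\cdot v)\}$. The fixed point is then an equilibrium of $M$ itself, and Lemma~\ref{lem:ties} is not needed.

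Tychonoff's theorem serves only to make $M'$ truthful at every profile. For the original statement, subsequences suffice. In the proof of Lemma~\ref{lem:ties}, first thin the sequence so that $M^k(b^*)$ converges. Then, separately for each $b$, let $M'(b)$ be any subsequential limit of $M^k(b)$. The same limit of inequalities gives \eqref{eq:ic} for $b=b^*$, which is the only case that Lemma~\ref{lem:br} uses at the equilibrium.

\appendix
\section{Examples}

Neither example below is used in the proofs. In both, each buyer has value $1$ for a good of her own, so a bid is a single number. She gets the good at a posted price if her bid is at least that price. The price depends only on the bids of the others, so the mechanism is truthful.

\subsection{Ties Must Also Be Broken Away from the Equilibrium}\label{sec:arbitrary}

The proof in \citet{BCHIL} specifies the tie-breaking rule only at the equilibrium bids. It then appeals to their Corollary~B.2, according to which an ROI-optimal profile under any tie-breaking rule is an equilibrium of that rule. This can fail when a buyer's prices depend discontinuously on the other bids.

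Take two quasi-linear buyers. Buyer~2 has price $0$. Buyer~1 has price $1/4$ if $b_2\le1$ and price $1/2$ if $b_2>1$. Change the mechanism only at $b=(1,1)$, where buyer~1 is now charged $1/2$. The result is a tie-breaking rule, as one sees by letting $b_2$ decrease to $1$. The profile $(1,1)$ is ROI-optimal under it, yet buyer~1 halves her payment by bidding $3/4$. Lemma~\ref{lem:ties} avoids the problem because it rescales $b_2$ in the same way whatever buyer~1 bids.

\subsection{The Theorem Implies Brouwer's Fixed-Point Theorem}\label{sec:brouwer}

Let $f$ be a continuous map from the cube $Q=[1/3,2/3]^m$ to itself, and let $\pi$ be the nearest-point projection onto $Q$. Take $2m$ buyers, each with cost $t$ up to a budget of $1/4$. Write $y$ for the bids of the first $m$ buyers and $z$ for the bids of the rest. Post the prices $f(\pi(z))$ to the first group and $\pi(y)$ to the second.

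Consider an ROI-optimal profile under any tie-breaking rule. The prices are continuous, so tie-breaking can affect only a buyer whose bid equals her price. A buyer who bid above her price would pay at least $1/3$ and exceed her budget. A buyer who bid below her price would pay nothing, and then \eqref{eq:roi} would force her bid to be $1$, which is above her price. So every bid equals its price: $y=f(\pi(z))$ and $z=\pi(y)$. Hence $y\in Q$, $z=y$ and $f(y)=y$. Any proof of Theorem~\ref{thm:main} must therefore use, or reprove, a result as strong as Brouwer's theorem.

\end{document}
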